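\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{pl}[thm]{Presentation Lemma}
\newtheorem*{quest}{Question}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\on}{\ \mathrm{on}\ }
\newcommand{\M}{\mathcal{M}}
\newcommand{\Lat}{\mathcal{L}}
\newcommand{\Ab}{\mathcal{A}}
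\newcommand{\Rs}{\mathcal{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\KH}{\mathit{KH}}
\newcommand{\gen}{\mathrm{gen}}
\renewcommand{\labelitemi}{$\circ$}

\title{\textbf{\large GERSTEN'S CONJECTURE FOR SMOOTH ALGEBRAS\\ OVER VALUATION RINGS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kundu proved that the $K$-groups of a semilocal, essentially smooth domain over an equicharacteristic valuation ring inject into those of its fraction field. We prove that the whole Gersten complex of such a ring is exact. Over an arbitrary valuation ring, we show that this complex is exact away from two places, where its homology is divisible. It is exact in degrees at most $2$, and in all degrees if the residue fields of positive characteristic have transcendence degree at most $1$. We show that exactness in general is equivalent to the liftability of $K$-theory classes from fields of characteristic $p$ to their Cohen rings, and that it follows from Parshin's conjecture. All the results hold with integral coefficients.
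\end{abstract}

\tableofcontents

\section{Gersten's Conjecture over Valuation Rings}

Let $P$ be a Pr\"ufer domain, for example, a valuation ring. Let $R$ be an integral domain that is the semilocalisation of a smooth $P$-algebra at finitely many primes, and let $F:=\Frac(R)$. We put
\[N_n(R):=\ker\big(K_n(R)\to K_n(F)\big).\]
The main theorem of \cite{Kun} (Theorem~1.2 there) says that $N_n(R)=0$ if $P$ is a valuation ring containing a field. Over a field, this injectivity is the first step of a resolution of $K_n(R)$. Let us formulate that resolution over $P$.

For $x\in\Spec(R)$ with image $y\in\Spec(P)$, let $\gamma(x)$ be the dimension of the local ring at $x$ of the fibre over $y$, and let
\[\delta(x):=\gamma(x)+\min(1,\dim P_y).\]
This function serves in \cite[Proposition~4.3]{Kun} as a measure of depth. If $\dim P\le1$, it is the codimension of $x$. The ring $R$ is coherent, so the finitely presented $R$-modules on whose support $\delta\ge c$ form an Abelian category $\M^c=\M^c(R)$.

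\begin{conj}\label{conj}
For all $n,c\ge0$, the morphism $K_n(\M^{c+1})\to K_n(\M^c)$ is zero. Equivalently, for all $n\ge 0$, the Gersten complex
\begin{equation}\label{eq:gersten}
0\to K_n(R)\to K_n(F)\to K_{n-1}(\M^1/\M^2)\to\cdots\to K_0(\M^n/\M^{n+1})\to0
\end{equation}
is exact.
\end{conj}

For Noetherian $P$, this is Gersten's conjecture for $R$ as stated in \cite[\S7]{Qui}. In general, codimension cannot replace $\delta$. For a valuation ring of rank $2$, it would make $K_0(\M^2)\to K_0(\M^1)$ the inclusion of a nonzero convex subgroup into the value group.

The case $c=0$ of the conjecture is the vanishing of $N_n(R)$. So \cite{Kun} leaves two problems.

\begin{quest}
Is the rest of the Gersten complex exact? What happens if $P$ contains no field?
\end{quest}

We settle the equicharacteristic case completely.

\begin{thm}[\S\ref{sec:main}]\label{thm:A}
If $P$ contains a field, then Conjecture~\ref{conj} is true.
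\end{thm}

The next theorem makes no assumption on characteristic, rank or ramification.

\begin{thm}[\S\ref{sec:main}]\label{thm:B}
Let $P$ be any Pr\"ufer domain and let $n\ge0$.
\begin{enumerate}[\upshape(a)]
\item The morphism $K_n(\M^{c+1})\to K_n(\M^c)$ is zero for all $c\ge1$. The homology of \eqref{eq:gersten} is $N_n(R)$ at $K_n(R)$, is $N_{n-1}(R)$ at $K_{n-1}(\M^1/\M^2)$, and is zero elsewhere.
\item The group $N_n(R)$ is divisible.
\item Suppose that $K^M_m(\kappa(x))_\Q\to K_m(\kappa(x))_\Q$ is surjective for all $m\le n$ and all $x\in\Spec(R)$ with $\gamma(x)=0$ and $\operatorname{char}\kappa(x)>0$. Then $N_n(R)=0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:C}
The complex \eqref{eq:gersten} is exact in each of the following cases:
\begin{enumerate}[\upshape(i)]
\item $n\le2$;
\item the residue fields of $R$ of positive characteristic have transcendence degree at most $1$ over their prime fields;
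\item Parshin's conjecture holds, that is, $K_m(Y)_\Q=0$ for all $m>0$ and all smooth, projective varieties $Y$ over finite fields.
\end{enumerate}
\end{cor}

Case (ii) covers, in all degrees, the semilocal rings of smooth curves over any rank one valuation ring whose residue field is algebraic over $\mathbb{F}_p$, such as $\mathcal{O}_{\mathbb{C}_p}$.

We do not prove Conjecture~\ref{conj} unconditionally in mixed characteristic, where it contains the open case of discrete valuation rings. Our last theorem identifies exactly what is missing.

\begin{thm}[\S\ref{sec:main}]\label{thm:D}
For a prime $p$ and an integer $n\ge0$, the following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $N_m(R)=0$ for all $m\le n$, whenever $P$ is a $\Z_{(p)}$-algebra.
\item $N_m(V)=0$ for all $m\le n$ and all valuation rings $V$ of mixed characteristic $(0,p)$ whose value group is $\Z^2$, ordered lexicographically.
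\item $K_m(W)\to K_m(W/p)$ is surjective for all $m\le n$ and all complete discrete valuation rings $W$ with uniformiser $p$.
\end{enumerate}
\end{thm}

\subsection*{Background and Remarks on Theorem~\ref{thm:A}}
The closest earlier results are the following.
\begin{itemize}
\item Quillen \cite[\S7, Theorem~5.11]{Qui} proved Conjecture~\ref{conj} when $P$ is a field.
\item Gillet and Levine \cite{GiL} reduced the case of a discrete valuation ring $P$ to the case in which $R$ itself is one. For such $P$, Theorem~\ref{thm:B}(a) goes back to them and to Bloch \cite{Blo}.
\item Kelly and Morrow \cite{KM} proved that $N_n(V)=0$ for valuation rings $V$ containing a field, using alterations and topological cyclic homology.
\item Kundu \cite{Kun} extended the reduction of Gillet and Levine, for $c=0$, to arbitrary valuation rings, and combined it with \cite{KM}.
\end{itemize}
The geometric part of our proof, \S\ref{sec:moving}, follows the method of \cite{Qui,GiL,Kun} while keeping track of $\delta$. It also uses a linear homotopy of the kind familiar from Voevodsky's work on presheaves with transfers. We do not use the injectivity theorems of \cite{KM,Kun}.

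\subsection*{Background and Remarks on Theorems~\ref{thm:B} and \ref{thm:D}}
\begin{itemize}
\item For discrete valuation rings, Gersten \cite{Ger} and Sherman \cite{She} treated residue fields algebraic over $\mathbb{F}_p$, and Dennis and Stein \cite{DS} treated $K_2$. Gillet \cite{Gil} and Geisser and Levine \cite{GeL} treated finite coefficients. The idea of deducing injectivity by lifting classes from the residue field comes from these works.
\item Bouis and Kundu \cite{BK} proved a Nisnevich-local reduction to valuation rings for a large class of functors. Feld \cite{Fe2} proved injectivity with finite, invertible coefficients for Henselian local ind-smooth algebras over Pr\"ufer rings.
\item Injectivity fails for ramified regular local rings, both with finite coefficients \cite{Fe1} and integrally \cite{OAI}. So in mixed characteristic one can no longer hope to deduce it for valuation rings from local uniformisation and the regular case.
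\end{itemize}
The key steps of our proof are as follows.
\begin{itemize}
\item In \S\ref{sec:moving}, we reduce to Pr\"ufer domains with finite spectrum.
\item In \S\ref{sec:lattices}, we resolve the $K$-theory of a rank one valued field by categories of tuples of lattices. This gives generators for the $K$-theory of torsion modules. They resemble the summands in \cite[Theorem~1.1]{Fe2}, which concerns Henselian fields and finite, invertible coefficients. The construction is in the spirit of the Bruhat--Tits building and of Rognes's common basis complex.
\item In \S\ref{sec:prufer}, we show that a generator dies in the $K$-theory of the ring as soon as its coefficient lifts to the Henselisation.
\end{itemize}

\subsection*{Notations and conventions}
\begin{itemize}
\item We write $R$ as a semilocalisation of a smooth $P$-algebra $A$ and put $X:=\Spec(A)$. Being normal with finitely many minimal primes, $A$ is a finite product of domains. So we take $A$ to be a domain, of relative dimension $d$. After localising $P$, we take $P$ to be semilocal.
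\item The functions $\gamma$ and $\delta$ are defined on all of $X$, and $\gamma(x)=d-\trdeg(\kappa(x)/\kappa(y))$. For a subset $Z$, we put $\delta(Z):=\inf_{x\in Z}\delta(x)$.
\item $K(B\on Z)$ is the $K$-theory spectrum of the category $\Perf(B\on Z)$ of perfect complexes supported on $Z$. If $Z=V(a)$, we write $K(B\on a)$. Boundary maps of localisation sequences are denoted by $\partial$.
\item For units $x_i$, the symbol $\{x_1,\dots,x_r\}$ is the product of their classes in $K_1$.
\end{itemize}

\section{Generalities on Smooth Algebras over Pr\"ufer Domains}

In this section, we recall the properties of $K$-theory with supports that we need and reduce to the case in which $\Spec(P)$ is finite. We then prove Lemma~\ref{lem:finite}, which supplies the homotopies in both \S\ref{sec:moving} and \S\ref{sec:prufer}.

\begin{para}[$K$-theory with supports]\label{para:K}
Let $B$ be a localisation of a smooth algebra over a Pr\"ufer domain. Finitely presented $B$-algebras are coherent \cite[Theorem~7.3.3]{Gla}, and finitely presented $B$-modules are perfect \cite[Proposition~2.2]{AMM}. Let $Z\subseteq\Spec(B)$ be cut out by finitely many equations.
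\begin{enumerate}[(a)]
\item By \cite[Propositions~2.4 and 2.5]{AMM}, the spectrum $K(B)$ is connective and agrees with homotopy $K$-theory $\KH(B)$, and $K(B\on Z)$ is the $K$-theory of the Abelian category of finitely presented modules supported on $Z$. By Zariski descent, $K(B\on Z)\simeq K(B[t]\on\mathbb{A}^1_Z)$.
\item Let $q\colon C\to\Spec(B)$ be smooth and affine. Let $T\subseteq C$ be a finitely presented closed subscheme that is finite over $B$, with $q(T)\subseteq Z$. Then $q_*$ sends $\Perf(C\on T)$ to $\Perf(B\on Z)$. Indeed, the cohomology modules of such a complex are finitely presented over a thickening of $T$, hence over $B$. Since $q$ is flat, $q_*$ commutes with base change.
\item If $B'\to B''$ is a ring map, $a\in B'$ is a nonzerodivisor in both rings, and $B'/a\cong B''/a$, then $K(B'\on a)\simeq K(B''\on a)$. This is excision \cite[Theorem~7.1]{TT}.
\end{enumerate}
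\end{para}

\begin{lem}\label{lem:monotone}
If $x'\in X$ is a specialisation of $x$, then $\gamma(x')\ge\gamma(x)$ and $\delta(x')\ge\delta(x)$.
\end{lem}
\begin{proof}
Let $y,y'$ be the images of $x,x'$. Over the valuation ring $(P/y)_{y'}$, the closure of $x$ is an integral, dominant scheme of finite type. Its special fibre is nonempty, so it has the same dimension as the generic fibre \cite[Tag 00QK]{SP}. Thus $\trdeg(\kappa(x')/\kappa(y'))\le\trdeg(\kappa(x)/\kappa(y))$, which gives both claims.
\end{proof}

\begin{lem}\label{lem:approx}
The map $P\to R$ is a filtered union of maps $P_\alpha\to R_\alpha$ of the same kind, with $\Spec(P_\alpha)$ finite, such that
\[K_n(\M^c(R))=\colim_\alpha K_n(\M^c(R_\alpha))\quad\text{and}\quad N_n(R)=\colim_\alpha N_n(R_\alpha).\]
Every point of $\Spec(R_\alpha)$ has a preimage in $\Spec(R)$ with the same values of $\gamma$ and $\delta$.
\end{lem}
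\begin{proof}
The intersections $P_\alpha$ of $P$ with the finitely generated subfields of $\Frac(P)$ are Pr\"ufer domains with finite spectrum \cite[Lemma~2.5]{Kun}. For large $\alpha$, descend $A$ to a smooth $P_\alpha$-algebra $A_\alpha\subseteq A$. Let $R_\alpha$ be its semilocalisation at the images of the maximal ideals of $R$. Then $R=\bigcup R_\alpha$, and $R_\alpha\to R$ is faithfully flat.

Let $x\in\Spec(R)$ have images $x_\alpha$, $y$ and $y_\alpha$. The map between the local rings of the fibres at $x_\alpha$ and $x$ is a flat, local map of Noetherian rings. Hence $\gamma(x)\ge\gamma(x_\alpha)$, and so $\delta(x)\ge\delta(x_\alpha)$. Suppose now that $x$ is a minimal prime of $R\otimes_{R_\alpha}\kappa(x_\alpha)$. Then $\gamma(x)=\gamma(x_\alpha)$. If moreover $y_\alpha=(0)$, this ring is $P$-flat, being a localisation of $P\otimes_{P_\alpha}\kappa(x_\alpha)$, so $y=(0)$. Thus $\delta(x)=\delta(x_\alpha)$ in every case.

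It follows that a finitely presented $R_\alpha$-module lies in $\M^c(R_\alpha)$ if and only if its base change lies in $\M^c(R)$. So $\M^c(R)$ is the filtered colimit of the $\M^c(R_\alpha)$ along exact functors, and $K$-theory commutes with such colimits.
\end{proof}

\begin{para}[The ring $R^\gen$]\label{para:gen}
Suppose that $\Spec(P)$ is finite. Then $X$ and $\Spec(R)$ are Noetherian topological spaces, so their closed subsets are cut out by finitely many equations. The set of $x\in\Spec(R)$ with $\gamma(x)=0$ is finite, and it is stable under generisation by Lemma~\ref{lem:monotone}. It is therefore the spectrum of a semilocalisation $R^\gen$ of $R$. The local rings at these points are valuation rings \cite[Lemma~2.13(1)]{Kun}. Hence $R^\gen$ is a Pr\"ufer domain with finite spectrum, and $R^\gen\otimes_P\Frac(P)=F$.
\end{para}

\begin{lem}\label{lem:finite}
Let $S$ be a semilocal ring, let $B$ be a quasi-finite $S$-algebra, and let $h\in B$ be such that $B/h$ is finite over $S$. There is a unit $w\in B^\times$ such that $B[t]/(1-t+twh)$ is finite over $S[t]$.
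\end{lem}
\begin{proof}
By Zariski's main theorem \cite[Tag 00QB]{SP}, the scheme $Z:=\Spec(B)$ is open in a finite, hence semilocal, $S$-scheme $\bar Z$. The subscheme $D:=\Spec(B/h^2)$ is finite over $S$, so it is closed in $\bar Z$. Let $E$ be the union of $\bar Z\setminus Z$ and the closed points of $\bar Z$ outside $D$, with its reduced structure. It is closed and disjoint from $D$. So there is a function $g$ on $\bar Z$ with $g|_D=h$ and $g|_E=1$.

In $B$ we have $g=wh$, with $w\in1+hB$. The closed subset $V(g)\subseteq\bar Z$ lies in $Z$, where it is the disjoint union of $V(h)$ and $V(w)$. Thus $V(w)$ is closed in $\bar Z$. It meets neither $D$ nor $E$, so it contains no closed point and is empty. Hence $w$ is a unit. Finally, $1-t+tg$ equals $1$ on $\mathbb{A}^1_E$. Its zero scheme in $\mathbb{A}^1_{\bar Z}$, which is finite over $S[t]$, therefore lies in $\mathbb{A}^1_Z$.
\end{proof}

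\section{Moving Supports along the Fibres}\label{sec:moving}

In this section, $\Spec(P)$ is finite. Our goal is Corollary~\ref{cor:moving}, which settles the case $c\ge1$ and reduces the case $c=0$ to $R^\gen$. We construct the usual relative curve directly around the diagonal. In this way, no assumption is needed on the residue fields of $R$ or on the position of its closed points.

\begin{pl}\label{pl}
Suppose that $d>0$, and let $Z\subset X$ be a finitely presented closed subscheme that is nowhere dense in every $P$-fibre. There exist an affine $P$-scheme $C$, two $P$-morphisms $\pi\colon C\to X$ and $q\colon C\to\Spec(R)$, and a section $\Delta$ of $q$, such that
\begin{itemize}
\item $q$ is smooth of relative dimension $1$, and $\pi^{-1}(Z)$ is quasi-finite over $R$,
\item $\pi\circ\Delta$ is the canonical morphism, and $\Delta$ is cut out by a nonzerodivisor $h$, and
\item $\trdeg(\kappa(z)/\kappa(\pi(z)))\le1$ for all $z\in C$.
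\end{itemize}
\end{pl}
\begin{proof}
Let $\pi,q\colon X\times_PX\to X$ be the projections, let $\Delta$ be the diagonal and let $I$ be its ideal. For a closed point $s\in\Spec(R)$, the local ring $O_s$ of $q^{-1}(s)$ at $\Delta(s)$ is regular of dimension $d$. Some nonzero $f_s\in O_s$ vanishes on $\pi^{-1}(Z)$.

There are $d-1$ members of a regular system of parameters of $O_s$ whose ideal does not contain $f_s$. Indeed, if $d\ge2$ and $u,u'$ are two members of such a system, the elements $u-u'^N$, for $N\ge2$, are pairwise nonassociate primes. One of them does not divide $f_s$; we pass to the quotient by it and repeat. By the Chinese remainder theorem in $R$, after multiplication by units, these parameters come from elements $f_1,\dots,f_{d-1}\in I$ that do not depend on $s$.

Let $C':=V(f_1,\dots,f_{d-1})$. The classes of the $f_i$ in $(I/I^2)\otimes\kappa(s)$ are linearly independent. Up to sign, they are the relative differentials of the $f_i$ at $\Delta(s)$ for either projection. So both $\pi|_{C'}$ and $q|_{C'}$ are smooth of relative dimension $1$ at $\Delta(s)$. By construction, $q$ is quasi-finite on $C'\cap\pi^{-1}(Z)$ at those points $\Delta(s)$ that lie in it.

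Now base change $q|_{C'}$ to $\Spec(R)$. The conormal module of $\Delta$ is invertible, hence free, as $R$ is semilocal. Let $h$ lift a generator. The smooth and the quasi-finite loci are open, and an open set containing the $\Delta(s)$ contains $\Delta$. So a sufficiently small principal open neighbourhood $C$ of $\Delta$ has all the required properties.
\end{proof}

\begin{prop}\label{prop:moving}
Let $Z\subset X$ be closed and nowhere dense in every $P$-fibre. There is a closed subset $Y\subseteq\Spec(R)$ containing $Z\cap\Spec(R)$, with $\delta(Y)\ge\delta(Z)-1$, such that
\[K(X\on Z)\to K(R\on Y)\]
is null-homotopic. The null-homotopy is compatible with base change from $P$ to $\Frac(P)$.
\end{prop}
\begin{proof}
If $d=0$, then $Z$ is empty. Otherwise, give $Z$ a finitely presented scheme structure and apply Presentation Lemma~\ref{pl}. Put $Z_C:=\pi^{-1}(Z)$, and let $Y$ be the closure of $q(Z_C)$. For $z\in Z_C$ over $y\in\Spec(P)$, the transcendence degrees over $\kappa(y)$ satisfy
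\[\trdeg\kappa(q(z))\le\trdeg\kappa(z)\le\trdeg\kappa(\pi(z))+1.\]
So $\delta(q(z))\ge\delta(Z)-1$. Every point of $Y$ is a specialisation of some $q(z)$, whence $\delta(Y)\ge\delta(Z)-1$ by Lemma~\ref{lem:monotone}.

The ring $\mathcal{O}(Z_C)/h$ is a quotient of $R$. Let $w\in\mathcal{O}(C)$ lift the unit of $\mathcal{O}(Z_C)$ given by Lemma~\ref{lem:finite}, and put $g:=1-t+twh$. Then $V(g)\cap\mathbb{A}^1_{Z_C}$ is finite over $R[t]$. By \ref{para:K}(b), we obtain an exact functor
\[H\colon\Perf(X\on Z)\to\Perf(R[t]\on\mathbb{A}^1_Y),\qquad \mathcal{E}\mapsto q_*\cone\big(g\colon\pi^*\mathcal{E}\otimes\Z[t]\to\pi^*\mathcal{E}\otimes\Z[t]\big).\]
At $t=0$ we have $g=1$, so $H$ restricts to zero. At $t=1$ we have $g=wh$. The function $w$ is invertible along the support of $\pi^*\mathcal{E}$, so it acts invertibly on this complex. Hence $H$ restricts at $t=1$ to
\[\mathcal{E}\mapsto q_*\cone(h\colon\pi^*\mathcal{E}\to\pi^*\mathcal{E})\simeq q_*\Delta_*\Delta^*\pi^*\mathcal{E}\simeq\mathcal{E}\otimes_AR.\]
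By \ref{para:K}(a), the restrictions to $t=0$ and $t=1$ are inverse to the same equivalence on $K$-theory, so they are canonically homotopic. This gives the null-homotopy. All the functors used commute with base change to $\Frac(P)$.
\end{proof}

\begin{cor}\label{cor:moving}
Let $n\ge0$.
\begin{enumerate}[\upshape(a)]
\item The morphism $K_n(\M^{c+1})\to K_n(\M^c)$ is zero for $c\ge1$.
\item The morphism $K_n(R)\to K_n(R^\gen)$ is injective.
\item If $N_n(R^\gen)$ is divisible, then so is $N_n(R)$.
\end{enumerate}
\end{cor}
\begin{proof}
(a) A class in $K_n(\M^{c+1})$ comes from $K_n(R\on Z_0)$ for a closed set $Z_0$ with $\delta(Z_0)\ge c+1$. Its closure $Z\subset X$ has $\delta(Z)\ge c+1\ge2$ by Lemma~\ref{lem:monotone}. So $\gamma\ge1$ on $Z$, that is, $Z$ is nowhere dense in every fibre. After shrinking $X$ around $\Spec(R)$, the class comes from $K_n(X\on Z)$, and Proposition~\ref{prop:moving} applies.

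(b) The ring $R^\gen$ is the union of the rings $R[1/f]$, where $f\in A$ is such that $\gamma\ge1$ on $V(f)\cap\Spec(R)$. Given $f$, shrink $X$ to remove the components of $Z:=V(f)$ that miss $\Spec(R)$. Then $\gamma\ge1$ on $Z$, by Lemma~\ref{lem:monotone}. The null-homotopy of Proposition~\ref{prop:moving} factors the restriction $K(X)\to K(R)$ as
\[K(X)\to K(X\setminus Z)\xrightarrow{\ \rho\ }K(R).\]
For suitable $X$ and $f$, a class in the kernel comes from a class on $X$ that vanishes on $X\setminus Z$. It is therefore zero.

(c) Let $\xi\in N_n(R)$ and $e\ge1$. Write $\xi=e\eta$ with $\eta\in N_n(R^\gen)$. Recall that $R^\gen\otimes_P\Frac(P)=F$. So for suitable $X$ and $f$, the class $\xi$ extends to $X$, the class $\eta$ and the equation extend to $X\setminus Z$, and $\eta$ vanishes on the generic fibre of $X\setminus Z$. Then $\xi=e\rho(\eta)$. Since $\rho$ is compatible with passage to generic fibres, $\rho(\eta)\in N_n(R)$.
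\end{proof}

\section{Torsion Modules over Valuation Rings of Rank One}\label{sec:lattices}

In this section, $V$ is a valuation ring of rank one, with maximal ideal $\m$, residue field $\kappa$, fraction field $F$ and value group $\Gamma=v(F^\times)$. Our goal is Proposition~\ref{prop:generators}. It replaces the d\'evissage $K(V\on\m)\simeq K(\kappa)$, which is available only if $V$ is discrete.

\begin{para}[Tuples of lattices]
A \emph{lattice} in a finite-dimensional $F$-vector space $U$ is a finitely generated $V$-submodule that spans $U$. For a finite set $J$, consider the tuples $(U,(L_j)_{j\in J})$ of lattices in a vector space. A morphism is a linear map that sends each $L_j$ into the corresponding lattice of the target. A tuple with $\dim U=1$ is a \emph{line}. Let $\Lat_J$ be the additive category of the tuples that are direct sums of lines.

Reindexing makes $\Lat_J$ contravariant in $J$. We thus get a simplicial additive category $\Lat_\bullet\colon[n]\mapsto\Lat_{\{0,\dots,n\}}$. It is augmented over $\Lat_\emptyset$, the category of vector spaces, and in degree $0$ it is the category of finite free $V$-modules. We write $K^{\mathrm{cn}}(\Lat_J)$ for connective $K$-theory with respect to split exact sequences.
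\end{para}

To study these categories, we embed them into Abelian ones. Fix a finite set $I$, and put $F_{\ge\epsilon}:=\{x\in F\mid v(x)\ge\epsilon\}$. For $J\subseteq I$, define the $\Gamma^I$-graded subring
\[\Rs_J:=\bigoplus_{a\in\Gamma^I}\Big(\bigcap_{j\in J}F_{\ge a_j}\Big)\tau^a\ \subseteq\ F[\Gamma^I]\]
of the group algebra, where an empty intersection is $F$. Let $\Ab_J$ be the category of finitely presented graded $\Rs_J$-modules. The \emph{Rees module} of a tuple $(U,(L_j)_{j\in J})$ is $\bigoplus_a\big(\bigcap_{j\in J}F_{\ge a_j}L_j\big)\tau^a$.

\begin{lem}\label{lem:rees}
The category $\Ab_J$ is Abelian, and taking Rees modules induces $K^{\mathrm{cn}}(\Lat_J)\simeq K^{\mathrm{cn}}(\Ab_J)$.
\end{lem}
\begin{proof}
This is clear for $J=\emptyset$, so let $J\neq\emptyset$. The Rees module of the line $(F,(F_{\ge b_j}))$ is the shift $\Rs_J(b)$. The morphisms $\Rs_J(b)\to\Rs_J(b')$ are the $x\in F$ with $v(x)\ge b'_j-b_j$ for all $j\in J$, that is, the morphisms of the corresponding lines. So $\Lat_J$ is equivalent to the category of finite free graded modules. These are all the finite projective ones, since $\Rs_J(b)$ has the local endomorphism ring $V$. By the resolution theorem \cite[\S4]{Qui}, it suffices to prove two claims.

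\smallskip\noindent\underline{Claim 1}: The kernel of a morphism of finite free graded modules is finitely generated.

The kernel is the Rees module of a tuple $(U,(L_j))$, not necessarily in $\Lat_J$: take the kernel of the underlying linear map, with the induced lattices. Let $e:=\dim U$, which we may assume to be positive. Choose a basis of each dual lattice $L_j^\vee$, and let $\Sigma$ be the union of these bases.

The dual of $L_a:=\bigcap_jF_{\ge a_j}L_j$ is $\sum_jF_{\ge-a_j}L_j^\vee$. By Nakayama's lemma, it has a basis of scalar multiples of elements of $\Sigma$. Each vector in the dual basis of $L_a$ spans a subspace cut out by $e-1$ independent elements of $\Sigma$. There are finitely many such one-dimensional subspaces, and they do not depend on $a$. So the Rees module is the sum of the Rees modules of finitely many lines, each of which is cyclic.

\smallskip\noindent\underline{Claim 2}: Every object of $\Ab_J$ has a finite resolution by finite free graded modules.

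By Claim 1, every object has a finite filtration with finitely presented, cyclic quotients. So it is enough to treat finitely generated homogeneous ideals. A nonzero principal homogeneous ideal has the form
\[\mathfrak{a}_c=\bigoplus_a\Big(\bigcap_{j\in J}F_{\ge a_j+c_j}\Big)\tau^a,\qquad c\in\Gamma^J.\]
Every module of this form is free of rank one, and $\mathfrak{a}_c\cap\mathfrak{a}_{c'}=\mathfrak{a}_{\max(c,c')}$. Intersections of homogeneous ideals distribute over sums, because the $V$-submodules of $F$ are totally ordered. Hence, if $\mathfrak{b}$ has $k$ homogeneous generators, so does $\mathfrak{b}\cap\mathfrak{a}_c$. The claim follows by induction on $k$ from the exact sequence
\[0\to\mathfrak{b}\cap\mathfrak{a}_c\to\mathfrak{b}\oplus\mathfrak{a}_c\to\mathfrak{b}+\mathfrak{a}_c\to0.\qedhere\]
\end{proof}

\begin{prop}\label{prop:resolution}
The augmentation $|K^{\mathrm{cn}}(\Lat_\bullet)|\to K(F)$ is an equivalence.
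\end{prop}
\begin{proof}
Let $I=\{0,\dots,n\}$. We first show that the total fibre of the cube $J\mapsto K^{\mathrm{cn}}(\Lat_J)$, for $J\subseteq I$, is connective.

Let $S_j$ be the multiplicative set of the $\tau^a$ with $a_j\le0$ and $a_i=0$ for $i\ne j$. Then $\Rs_{J\setminus\{j\}}=S_j^{-1}\Rs_J$, and on Rees modules this localisation forgets $L_j$. By Lemma~\ref{lem:rees}, our cube is therefore $J\mapsto K^{\mathrm{cn}}(\Ab_J)$.

For $H\subseteq J$, let $\Ab_J^H\subseteq\Ab_J$ be the Serre subcategory of the modules that are killed by an element of $S_h$ for each $h\in H$. For $j\in J\setminus H$, localisation induces an equivalence
\[\Ab_J^H/\Ab_J^{H\cup\{j\}}\xrightarrow{\ \sim\ }\Ab^H_{J\setminus\{j\}}.\]
Indeed, it is fully faithful because $\operatorname{Hom}$ out of a finitely presented module commutes with localisation. To lift an object killed by elements $s_h\in S_h$, clear denominators in a presentation and then take the quotient by the $s_h$. Quillen's localisation theorem \cite[\S5]{Qui}, which includes surjectivity on $K_0$, gives a fibre sequence of spectra for each such quotient. Taking fibres one direction at a time, we find that the total fibre is $K^{\mathrm{cn}}(\Ab_I^I)$, which is connective.

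This total fibre is the fibre of the $n$-th matching map of the augmented simplicial spectrum $K^{\mathrm{cn}}(\Lat_\bullet)\to K(F)$. So all the matching maps are surjective on $\pi_0$. In other words, applying $\Omega^\infty$ gives a hypercovering of spaces, which is a colimit diagram \cite[\S6.5.3]{HTT}. On connective spectra, $\Omega^\infty$ is conservative and preserves geometric realisations \cite[Proposition~1.4.3.9]{HA}. The proposition follows.
\end{proof}

\begin{prop}\label{prop:generators}
Let $n\ge0$, and write $\bar\beta\in K_*(\kappa)$ for the reduction of $\beta\in K_*(V)$.
\begin{enumerate}[\upshape(a)]
\item The group $K_n(V\on\m)$ is generated by the images of a family of homomorphisms
\[\theta\colon K_{n+1-r}(\kappa)\to K_n(V\on\m),\qquad r\ge1.\]
For each $\theta$ there are nonzero $x_1,\dots,x_r\in\m$ such that $\theta(\bar\beta)=\partial(\{x_1,\dots,x_r\}\cdot\beta)$ for all $\beta\in K_{n+1-r}(V)$.
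\item The reduction $N_n(V)\to K_n(\kappa)$ is zero.
\end{enumerate}
\end{prop}
\begin{proof}
We use that $\KH$ of associative rings satisfies excision, is invariant under nilpotent ideals, and commutes with filtered colimits \cite{Wei}.

For a finitely generated subgroup $\Gamma'\subseteq\Gamma$, let $\Lat'_J\subseteq\Lat_J$ consist of the sums of lines whose lattices differ from one another by scalars with values in $\Gamma'$. Put $\mathcal{K}(\Gamma'):=|\KH(\Lat'_\bullet)|$. The $0$-simplices give a map $K(V)\to\mathcal{K}(\Gamma')$. The equivalence of Proposition~\ref{prop:resolution} factors, under $K(V)$, as
\[|K^{\mathrm{cn}}(\Lat_\bullet)|\to|\KH(\Lat_\bullet)|=\colim_{\Gamma'}\mathcal{K}(\Gamma')\to\KH(F)=K(F).\]
So the induced map of cofibres
\begin{equation}\label{eq:section}
\colim_{\Gamma'}\mathcal{K}(\Gamma')/K(V)\to K(F)/K(V)=\Sigma K(V\on\m)
\end{equation}
has a section. It remains to compute its source.

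Fix $\Gamma'$. Choose $x_1,\dots,x_e\in\m$ whose values form a basis of $\Gamma'$, and let $G\subset F^\times$ be the group that they generate. Let $\mathcal{G}_J$ be the action groupoid of $G$ acting diagonally on $G^J$. We have $|\mathcal{G}_\bullet|\simeq\mathcal{G}_\emptyset=BG$. There is a functor $\mathcal{G}_J\to\Lat'_J$, natural in $J$, that sends $(g_j)$ to $(F,(g_jV))$ and a morphism $g$ to multiplication by $g$. For $J\ne\emptyset$, the groupoid $\mathcal{G}_J$ is equivalent to the set $G^J/G$, which is the set of isomorphism classes of lines in $\Lat'_J$. As $\Lat'_J$ is $V$-linear, we obtain a commutative square, natural in $J$:
\[\begin{array}{ccc}
K(V)\wedge(\mathcal{G}_J)_+&\longrightarrow&\KH(\Lat'_J)\\
\big\downarrow&&\big\downarrow\\
K(\kappa)\wedge(\mathcal{G}_J)_+&\longrightarrow&\KH(\Lat'_J\otimes_V\kappa).
\end{array}\]
Here $\otimes_V\kappa$ is applied to the modules of morphisms.

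\smallskip\noindent\underline{Claim}: Let $j\in J$. The bottom map is an equivalence. The fibre of the right map is unchanged by restriction from $J$ to $\{j\}$.

By passing to a filtered colimit, we may restrict to the sums of $k$ pairwise nonisomorphic lines, normalised by $g_j=1$. Let $\Lambda$ be the endomorphism ring of the direct sum of these $k$ lines. Restriction to $\{j\}$ is an inclusion $\Lambda\subseteq M_k(V)$. The $V$-module $\Lambda$ has a basis $e_{ab}$ of nonzero multiples of the matrix units, where the $e_{aa}$ are the diagonal idempotents. For $a\ne b$, we have $e_{ab}e_{ba}\in\m e_{aa}$, since the lines are not isomorphic. So the off-diagonal $e_{ab}$ span an ideal of $\Lambda/\m\Lambda$ with quotient $\kappa^k$. This ideal is nilpotent, since a long product of such elements revisits an index. This proves the first assertion.

Choose $x\ne0$ in $\m$ such that $\mathfrak{c}:=xM_k(V)$ lies in $\m\Lambda$. Since $V$ has rank one, every $y\in\m$ has a power in $xV$. So $\m\Lambda/\mathfrak{c}$ and $\m M_k(V)/\mathfrak{c}$ are filtered unions of nilpotent ideals. With excision, we get
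\[\KH(\Lambda,\m\Lambda)\simeq\KH(\Lambda,\mathfrak{c})\simeq\KH(M_k(V),\mathfrak{c})\simeq\KH(M_k(V),\m M_k(V)),\]
which proves the second assertion.

\smallskip
By the claim, the fibres of the right map form a constant simplicial spectrum. Taking realisations, we obtain a Cartesian square
\begin{equation}\label{eq:square}
\begin{array}{ccc}
K(V)&\longrightarrow&\mathcal{K}(\Gamma')\\
\big\downarrow&&\big\downarrow\\
K(\kappa)&\longrightarrow&K(\kappa)\wedge BG_+.
\end{array}
\end{equation}
Thus $\mathcal{K}(\Gamma')/K(V)\simeq K(\kappa)\wedge BG$, and the map to it from $K(V)\wedge BG$ is the reduction.

The space $BG$ is a torus. So $\Sigma^\infty BG$ is a sum of spheres, with one $S^r$ for each nonempty subset $\{i_1<\dots<i_r\}$ of $\{1,\dots,e\}$. The map $\Sigma^\infty BG_+\to K(F)$ is multiplicative, so it sends this sphere to $\{x_{i_1},\dots,x_{i_r}\}$. Up to sign, we define the maps $\theta$ by restricting \eqref{eq:section} to the corresponding summands $\Sigma^rK(\kappa)$, for all $\Gamma'$. They satisfy the stated formula because $K(V)\wedge BG_+\to K(F)$ is $K(V)$-linear. Their images generate because \eqref{eq:section} has a section. This proves (a).

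The bottom map of \eqref{eq:square} has a retraction. So the composite $\mathcal{K}(\Gamma')/K(V)\to\Sigma K(V)\to\Sigma K(\kappa)$ is null. Since \eqref{eq:section} is surjective on homotopy groups, $K_n(V\on\m)\to K_n(\kappa)$ is zero. This proves (b).
\end{proof}

\section{Gersten's Injectivity for Pr\"ufer Domains}\label{sec:prufer}

For a Henselian valuation ring $W$ with residue field $\kappa$, we put
\[Q_m(W):=\coker\big(K_m(W)\to K_m(\kappa)\big).\]
In this section, we show that these groups control the Gersten kernel of a Pr\"ufer domain, and then we study them.

\begin{thm}\label{thm:prufer}
Let $P$ be a Pr\"ufer domain with finite spectrum. The group $N_n(P)$ has a finite filtration whose graded pieces are quotients of direct sums of groups $Q_m(P^h_{\mathfrak{p}})$, where $m\le n$ and $P^h_{\mathfrak{p}}$ is the Henselisation at a prime $\mathfrak{p}$.
\end{thm}
\begin{proof}
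We induct on the number of primes, the case of a field being trivial. Let $\m\ne0$ be a maximal ideal. By prime avoidance, there is an $a\in P$ with $V(a)=\{\m\}$. The ring $W:=P^h_\m$ is a valuation ring with the same value group as $P_\m$. Let $\mathfrak{q}$ be its largest nonmaximal prime. Then $W[1/a]=W_{\mathfrak{q}}$, and $V:=W/\mathfrak{q}$ has rank one. Since $\mathfrak{q}\subset aW$, we have $P/a=W/a=V/a$. So \ref{para:K}(c) gives
\begin{equation}\label{eq:excision}
K(P\on a)\simeq K(W\on a)\simeq K(V\on a).
\end{equation}

\noindent\underline{Claim 1}: Let $x_1,\dots,x_r\in W$ be invertible in $W[1/a]$, and let $\beta\in K_{n+1-r}(W)$. Then $\partial(\{x_1,\dots,x_r\}\cdot\beta)$, viewed in $K_n(P\on a)$, maps to zero in $K_n(P)$.

We induct on $r$. For $r=0$, the boundary itself is zero. An \'etale $P$-algebra has finite spectrum, so its local rings are \'etale over $P$. Thus $W$ is a filtered colimit of local, \'etale $P$-algebras $B$ with $B/a=P/a$. Choose $B$ such that $\beta$ and the $x_i$ are defined over $B$ and the $x_i$ are invertible in $B[1/a]$.

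Each $B/x_i$ is a quotient of some $B/a^N=P/a^N$, hence is finite over $P$. By Lemma~\ref{lem:finite}, there are $w_i\in B^\times$ such that $g_i:=1-t+tw_ix_i$ cuts out a scheme that is finite over $P[t]$. Then $T:=V(g_1\cdots g_r)$ is finite over $P[t]$ as well. By \ref{para:K}(b), the class
\[\partial(\{g_1,\dots,g_r\}\cdot\beta)\in K_n(B[t]\on T)\]
has a pushforward in $K_n(P[t])$. The pushforward vanishes at $t=0$, where the fibre of $T$ is empty. By homotopy invariance, it vanishes at $t=1$.

On complexes supported on $V(a)$, pushforward from $B$ to $P$ is inverse to pullback. We have therefore proved the claim for $\{w_1x_1,\dots,w_rx_r\}\cdot\beta$. By multilinearity and graded commutativity, this differs from $\{x_1,\dots,x_r\}\cdot\beta$ by terms with fewer of the $x_i$, the units $w_i$ being absorbed into $\beta$. The claim follows by induction.

\smallskip\noindent\underline{Claim 2}: The morphism $N_n(P)\to N_n(P[1/a])$ is surjective.

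First, Proposition~\ref{prop:generators}(b) extends to every valuation ring $V'$ of finite rank. Indeed, if $\mathfrak{r}$ is the prime of height one, that result for $V'_{\mathfrak{r}}$ shows that $N_n(V')$ maps into $N_n(V'/\mathfrak{r})$, and we induct on the rank.

Now let $\xi\in N_n(P[1/a])$. It maps into $N_n(W_{\mathfrak{q}})$, and so to zero in the $K$-theory of $\kappa(\mathfrak{q})=V[1/a]$. By \eqref{eq:excision}, its boundary in $K_{n-1}(P\on a)$ vanishes. Hence $\xi$ lifts to $K_n(P)$, and any lift lies in $N_n(P)$. This proves the claim.

\smallskip
The kernel of the surjection in Claim 2 is the image of $K_n(P\on a)\cong K_n(V\on a)$ in $K_n(P)$. By Proposition~\ref{prop:generators}(a), it is generated by the images of homomorphisms $K_m(\kappa(\m))\to K_n(P)$ with $m\le n$. Lifting the elements $x_i$ from $V$ to $W$ and applying Claim 1, we see that each of these homomorphisms factors through $Q_m(W)$. The induction hypothesis for $P[1/a]$ completes the proof.
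\end{proof}

\begin{prop}\label{prop:Q}
Let $W$ be a Henselian valuation ring with residue field $\kappa$, and let $m\ge0$.
\begin{enumerate}[\upshape(a)]
\item If $W$ contains a field, in particular if $\operatorname{char}\kappa=0$, then $Q_m(W)=0$.
\item If $K^M_m(\kappa)_\Q\to K_m(\kappa)_\Q$ is surjective, then $Q_m(W)=0$.
\item The group $Q_m(W)$ is always divisible.
\end{enumerate}
\end{prop}
\begin{proof}
(a) The prime field is perfect, so $\kappa$ is a filtered union of smooth algebras $B$ over it. A class in $K_m(\kappa)$ comes from some $K_m(B)$. By Hensel's lemma, $B\to\kappa$ lifts to $B\to W$, so the class lifts.

For the rest of the proof, we may assume that $\operatorname{char}\kappa=p>0$. Let $\ell\ne p$ be a prime and put $D:=\coker(K_m^M(\kappa)\to K_m(\kappa))$. We have the following two facts.
\begin{itemize}
\item Symbols lift to $W$, so $Q_m(W)$ is a quotient of $D$. The group $D$ is uniquely $p$-divisible \cite[Theorem~8.1]{GeL}.
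\item Gabber's rigidity theorem \cite{Gab} says that $K(W)/\ell\simeq K(\kappa)/\ell$. So the homotopy groups of the fibre of $K(W)\to K(\kappa)$ have no $\ell$-torsion. The group $Q_m(W)$ embeds into one of them, so it has none either.
\end{itemize}

(b) The group $D$ is torsion and has no $p$-torsion. So each element of $Q_m(W)$ has finite order prime to $p$, and is zero by the second fact.

(c) By the two facts, it suffices to show that $D\otimes\Q_\ell/\Z_\ell=0$. We use the motivic spectral sequence $H^i(\kappa,\Z(j))\Rightarrow K_{2j-i}(\kappa)$, see \cite[Chapter~VI, \S4]{Kbook}. It gives a finite filtration of $D$ whose graded pieces are the $E_\infty$-terms with $i<j$. Only finitely many nonzero differentials leave a given term, and the Adams operations show that each is killed by a positive integer. As $\Q_\ell/\Z_\ell$ is divisible, it is therefore enough to prove that
\[H^i(\kappa,\Z(j))\otimes\Q_\ell/\Z_\ell=0\qquad\text{for }i<j.\]
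This is a standard weight argument. A class $\alpha\in H^i(\kappa,\Z(j))$ comes from a smooth, affine $\mathbb{F}_p$-scheme $U$. The Frobenius weights of $H^b(U_{\overline{\mathbb{F}}_p},\Q_\ell)$ are at most $2b$, by \cite[\S3.3]{Del} and Poincar\'e duality. Since $i<j$, the Hochschild--Serre sequence shows that $H^i_{\text{\'et}}(U,\Z_\ell(j))$ is finite, say of order $N$. So $N\alpha$ maps to zero in $H^i_{\text{\'et}}(\kappa,\mu_{\ell^s}^{\otimes j})$ for all $s$. By the norm residue theorem \cite{Voe}, this group is $H^i(\kappa,\Z/\ell^s(j))$. Hence $N\alpha$ is divisible by every power of $\ell$, so that $\alpha\otimes\Q_\ell/\Z_\ell=0$.
\end{proof}

\section{The Gersten Resolution and the Lifting Problem}\label{sec:main}

We now assemble the results announced in the introduction.

\begin{proof}[Proof of Theorems~\ref{thm:A} and \ref{thm:B}]
By Lemma~\ref{lem:approx}, we may assume that $\Spec(P)$ is finite, provided that the hypotheses pass to $P_\alpha\to R_\alpha$. Containing a field clearly does. For the hypothesis of Theorem~\ref{thm:B}(c), the last assertion of that lemma reduces us to showing that the surjectivity of $K^M_m(\kappa)_\Q\to K_m(\kappa)_\Q$ passes to subfields. This holds because field extensions induce injections on rational $K$-theory, and because the image of $K^M_m(\kappa)_\Q$ is the Adams eigenspace of weight $m$ \cite{Sou}.

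The first assertion of Theorem~\ref{thm:B}(a) is Corollary~\ref{cor:moving}(a). For $c\ge1$, it gives exact sequences
\[0\to K_m(\M^c)\to K_m(\M^c/\M^{c+1})\to K_{m-1}(\M^{c+1})\to0.\]
Splicing them with $K_n(R)\to K_n(F)\to K_{n-1}(\M^1)\to N_{n-1}(R)\to0$ gives the second assertion.

Now apply Theorem~\ref{thm:prufer} to $R^\gen$. Its residue fields are the $\kappa(x)$ with $\gamma(x)=0$. By Proposition~\ref{prop:Q}, the group $N_n(R^\gen)$ is divisible. By the same proposition, it vanishes if $P$ contains a field or if the hypothesis of Theorem~\ref{thm:B}(c) holds. Parts (b) and (c) of Corollary~\ref{cor:moving} transfer these conclusions to $N_n(R)$. Both theorems follow.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
By Theorem~\ref{thm:B}, it suffices to check the hypothesis of its part (c). In case (i), we have $K^M_m(\kappa)=K_m(\kappa)$ for $m\le2$. In case (ii), we have $K_m(\kappa)_\Q=0$ for $m\ge2$, by Quillen's computation for finite fields and Harder's theorem for global function fields \cite[Corollary~IV.1.13 and \S VI.6]{Kbook}. In case (iii), we have $K^M_m(\kappa)_\Q\cong K_m(\kappa)_\Q$ for all fields of positive characteristic, by \cite[Theorem~3.4]{Gei}.
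\end{proof}

In rank one, the Gersten complex takes its classical shape, and we obtain a Bloch--Quillen formula.

\begin{cor}
Let $X$ be an integral, smooth scheme of finite presentation over a valuation ring $V$ of rank one. Suppose that $V$ contains a field or that $n\le2$. Then the Zariski sheaf $\mathcal{K}_n$ on $X$ has a flasque resolution whose $c$-th term is $\bigoplus_{x\in X^{(c)}}i_{x*}K_{n-c}(\mathcal{O}_{X,x}\on x)$. In particular,
\[H^n(X,\mathcal{K}_n)\cong\coker\Big(\bigoplus_{x\in X^{(n-1)}}K_1(\mathcal{O}_{X,x}\on x)\to\bigoplus_{x\in X^{(n)}}K_0(\mathcal{O}_{X,x}\on x)\Big).\]
\end{cor}
\begin{proof}
The space $X$ is Noetherian. By Lemma~\ref{lem:monotone} and the assumption on the rank, $\delta$ increases strictly along proper specialisations. Together with flatness, this shows that $\delta$ is the codimension. So a closed set $Z$ with $\delta(Z)\ge c$ has finitely many points of codimension $c$, all generic in $Z$. By excision and continuity, on each affine open we get $K(\M^c/\M^{c+1})\simeq\bigoplus_xK(\mathcal{O}_{X,x}\on x)$, where $x$ runs over the points of codimension $c$. Thus the Gersten complexes sheafify to a complex with the stated flasque terms. It is exact on stalks by Theorem~\ref{thm:A} and Corollary~\ref{cor:C}.
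\end{proof}

It remains to show that the lifting used in \S\ref{sec:prufer} is also necessary.

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The implication (i)$\Rightarrow$(ii) is trivial.

(ii)$\Rightarrow$(iii): Let $\kappa:=W/p$. The discrete valuation ring $W':=W[x]_{(p)}$ has residue field $\kappa(x)$. Let $V\subset W'$ be the preimage of $\kappa[x]_{(x)}$. It is a valuation ring as in (ii), with $V[1/x]=W'$ and $V/x=\kappa$. By \ref{para:K}(c) and d\'evissage,
\[K(V\on x)\simeq K(\kappa[x]_{(x)}\on x)\simeq K(\kappa).\]
Since $N_m(V)=0$, the map $K_m(V)\to K_m(W')$ is injective. So the boundary map, which is the composite
\[K_{m+1}(W')\to K_{m+1}(\kappa(x))\xrightarrow{\ \partial_x\ }K_m(\kappa),\]
is surjective. Given $\alpha\in K_m(\kappa)$, we thus find $f\in xW[x]$, nonzero modulo $p$, and $\eta\in K_{m+1}(W[x][1/f])$ whose reduction has residue $\alpha$ at $x=0$.

The scheme $V(f)$ is quasi-finite over the Henselian ring $W$. So it has an open and closed subscheme $T$ that is local and finite over $W$, with closed point $(p,x)$. Let $\xi\in K_m(W[x]\on T)$ be the component of $\partial\eta$ on $T$. Its reduction in $K_m(\kappa[x]\on x)$ is the pushforward of $\alpha$ along the zero section. By \ref{para:K}(b), the pushforward of $\xi$ to $K_m(W)$ therefore reduces to $\alpha$.

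(iii)$\Rightarrow$(i): Let $W_1$ be a Henselian valuation ring with residue field $\kappa$ of characteristic $p$, and let $W$ be a Cohen ring of $\kappa$. The map $\Z_{(p)}\to W$ is regular, so $W$ is a filtered colimit of smooth $\Z_{(p)}$-algebras $B$ \cite[Tag 07GC]{SP}. By (iii), for $m\le n$, a class in $K_m(\kappa)$ comes from some $K_m(B)$. By Hensel's lemma, $B\to\kappa$ lifts to $W_1$. Hence $Q_m(W_1)=0$. In residue characteristic $0$, the same holds by Proposition~\ref{prop:Q}(a). Now (i) follows from Lemma~\ref{lem:approx}, Corollary~\ref{cor:moving}(b) and Theorem~\ref{thm:prufer}.
\end{proof}

\end{document}
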